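\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Resonant Impurities and the Anisotropy of Heat Conduction in UPt$_3$:\\
A Zero--Infinity Law for Linear Point Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The low-temperature thermal conductivity, $\kappa$, of a superconductor with
line and point nodes is calculated, up to constant factors, for dilute
spin-independent impurities with arbitrary scattering channels. The Fermi
surface may have any shape and vertex corrections are included. For a basal line
node with linear point nodes along the c-axis, the gap of the E$_{1g}$ model of
UPt$_3$, the ratio $\kappa_c/\kappa_b$ either vanishes at least as fast as
$1/|\ln T|$ or diverges as $1/(T\ln^2T)$. A finite non-zero limit therefore
rules out this gap whether or not the scattering is s-wave. A ratio that merely
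fails to vanish does not: spherical impurities which are unitary in the p-wave
or f-wave channel produce the divergence.
\end{abstract}

\maketitle

Much of what is known about the nodes of unconventional superconductors comes
from heat transport. What is measured, however, combines the gap with the
quasiparticle lifetime, and the defects which set that lifetime are seldom
identified. The heavy fermion compound UPt$_3$ is a case in point \cite{JT}.
Lussier, Ellman and Taillefer \cite{LET} followed its conductivity down to
$T_c/10$ and found that the anisotropy ratio $\kappa_c/\kappa_b$ extrapolates
to a finite value. They compared this with calculations by Fledderjohann and
Hirschfeld \cite{FH} for three gaps with a line node in the basal plane: polar
(no other node), hybrid-I (linear point nodes along c, as in E$_{1g}$) and
hybrid-II (quadratic point nodes, as in E$_{2u}$). Outside the gapless regime
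the calculated ratio tends to zero for the first two, and so the data were taken
to favour the third.

That argument assumes an ellipsoidal Fermi surface and point-like scatterers in
the unitary limit \cite{PP}. Later work allowed for any s-wave phase shift
\cite{ABP,GYS}, for the real Fermi surface \cite{NH} and for nodes of higher
order \cite{BS}. It showed that at a finite impurity density both hybrid gaps
can fit the data \cite{GYS,NH}. All these studies of UPt$_3$ retain s-wave
scattering, a description which Suderow {\it et al.} \cite{Sud} suspected to be
too simple. Anisotropic impurities have been treated in the gapless regime
\cite{DL,LF} and, for particular potentials, in connection with the thermal Hall
effect \cite{NS}. To our knowledge, it has not been determined what the ratio
implies about the gap when the impurities are unknown.

In this paper we answer that question in the dilute limit, and establish three
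results: 1) the order of magnitude of every diagonal component of $\kappa$ is
fixed by the zero-energy states of a single impurity, through
Eq.~(\ref{law}) below; 2) for a hybrid-I gap,
\begin{equation}
\frac{\kappa_c}{\kappa_b}\lesssim\frac1{\ln(\Delta_0/T)}
\qquad\text{or else}\qquad
\frac{\kappa_c}{\kappa_b}\asymp\frac{\Delta_0}{T\ln^2(\Delta_0/T)},
\label{zi}
\end{equation}
so that no choice of Fermi surface or impurities gives a finite non-zero limit;
3) the first bound is attained, and the second behaviour occurs for spherically
symmetric impurities. Here $\Delta_0$ is the scale of the gap, $X\lesssim Y$
means $X\le CY$ at low temperature or energy for some constant $C$, and
$X\asymp Y$ means that the bound holds both ways. The laws for all three gaps
are collected in Table~\ref{tab}. We set $\hbar=k_B=\Delta_0=1$ and write
$L=\ln(1/E)$ at energy $E$.

The regime is that of Table I of Ref.~\cite{LET}. We use quasiclassical theory
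with elastic scattering and the zero-temperature gap, to leading order in the
impurity densities, and let $T\to0$ afterwards. The Fermi surface is inversion
symmetric and consists of finitely many smooth closed sheets, with velocity
${\bf v}\neq0$ and density of states $d\mu=dS/[(2\pi)^3|{\bf v}|]$. The gap
$\Delta(k)$ is a smooth complex function, describing a singlet or a triplet with
${\bf d}\parallel{\bf c}$. It vanishes linearly across one or more disjoint
closed lines, and possibly at finitely many other points. Such a point is linear
if $\Delta$ is itself a local coordinate, and quadratic if $\Delta=z^2+O(|z|^3)$
in some complex local coordinate $z$. For the polar and hybrid gaps we further
require $v_c=0$ on the lines and ${\bf v}\parallel{\bf c}$ at the points, as
holds on basal mirror planes and on threefold or sixfold axes. By $\kappa_b$ we
mean the average over the basal plane.

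A quasiparticle of energy $E$ is labelled by $x=(k,\xi)$, with $|\Delta(k)|<E$
and $\xi=\pm(E^2-|\Delta|^2)^{1/2}$. These states form the energy shell, whose
measure is $dm=d\mu\,E/|\xi|$ on each branch. Let $\hat\Delta$ be the Hermitian
Nambu matrix with off-diagonal elements $\Delta$ and $\Delta^*$. The state $x$
defines a unit vector ${\bf e}$ through
$\xi\tau_3+\hat\Delta=E\,{\bf e}\cdot\boldsymbol\tau$. Its projector is
$\Pi_x=(1+{\bf e}\cdot\boldsymbol\tau)/2$ and its velocity along the axis $i$ is
$j(x)=v_ie_3$.

We allow finitely many species of impurity, with densities $n_s$. Each has a
t-matrix
\begin{equation}
t(k,k')=\Phi(k)\,[\Lambda-G(E)]^{-1}\Phi(k')^\dagger,\qquad
G(E)=-\pi\int d\mu\,
\frac{\Phi^\dagger(E+\hat\Delta)\Phi}{\sqrt{|\Delta|^2-(E+i0)^2}} .
\label{t}
\end{equation}
The columns of $\Phi(k)$ are arbitrary smooth Nambu spinors, one per scattering
channel. The Hermitian matrix $\Lambda$ is the inverse of the reaction matrix in
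these channels, and $\Lambda=0$ is the unitary limit. Infinitely many channels
are permitted, provided $\Phi$ is smooth in norm and $\Lambda$ is a bounded
Fredholm operator. Channel vectors annihilated by both $\Lambda$ and every
$\Phi(k)$ play no role and are discarded.

Two assumptions are made about the mixture. First, one species is a point
defect, $\Phi=1$ and $\Lambda=\tau_3/U$, of any non-zero strength and any
relative concentration. It may be unitary, or a Born scatterer with $t=U\tau_3$.
Secondly, a defect and its image under inversion are equally abundant, as
expected in a centrosymmetric crystal. A normal-state potential $K$ has the
Nambu form $\hat K={\rm diag}[K(k,k'),-K(-k,-k')^*]$, so its image is
$-Y\hat K^*Y^\dagger$ with $Y=i\tau_2$. The image species is thus
\begin{equation}
\bar\Phi=Y\Phi^*,\qquad\bar\Lambda=-\Lambda^*,\qquad\text{where}\quad
Y\boldsymbol\tau^*Y^\dagger=-\boldsymbol\tau .
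\label{image}
\end{equation}
A species which is its own image is counted as two halves.

In the dilute limit transport obeys the Boltzmann equation \cite{ABP},
\begin{gather}
\int dm(y)\,W(x,y)\,[\phi(x)-\phi(y)]=j(x),\qquad
W(x,y)=2\pi\sum_sn_s\Tr\,[\Pi_xt_s\Pi_yt_s^\dagger],
\label{boltz}\\
\sigma_i(E)=\int dm\,j\phi,\qquad
\kappa_i=\int_0^\infty\frac{E^2\sigma_i(E)\,dE}{2T^2\cosh^2(E/2T)},
\label{kappa}
\end{gather}
where $y=(k',\xi')$ and $t_s=t_s(k,k')$. We assume that the last integral
converges at some temperature. Energies above any fixed value then make an
exponentially small contribution as $T\to0$.

Before discussing lifetimes one must control the term $\phi(y)$ in
Eq.~(\ref{boltz}), which contains the vertex corrections. It does not vanish for
a general impurity, and in a chiral state $W$ is not even symmetric. However,
$G-G^\dagger=-2\pi i\int dm\,\Phi^\dagger\Pi\Phi$, which gives the optical
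theorem
$\int dm(y)W(x,y)=\int dm(y)W(y,x)\equiv\Gamma(x)$. Multiplying
Eq.~(\ref{boltz}) by $\phi(x)$ and integrating then yields
\begin{equation}
2\sigma_i=\iint dm\,dm\;W(x,y)\,[\phi(x)-\phi(y)]^2 .
\label{form}
\end{equation}
Let $\tilde x=(k,-\xi)$ be the state of opposite velocity at the same $k$, and
let
\[
\omega(x)=\int dm(y)\,\min\{W(x,y),W(\tilde x,y)\}\le\Gamma(x)
\]
be the rate of scattering into final states common to $x$ and $\tilde x$. Then
\begin{equation}
\frac12\int dm\,\frac{j^2}{\Gamma}\;\le\;\sigma_i\;\le\;
2\int dm\,\frac{j^2}{\omega}.
\label{sand}
\end{equation}
For the lower bound, multiply Eq.~(\ref{boltz}) by $j/\Gamma$ and integrate.
The Schwarz inequality and Eq.~(\ref{form}) give
$\int j^2/\Gamma\le(2\sigma_i\int j^2/\Gamma)^{1/2}$. For the upper bound, use
\[
[\phi(x)-\phi(\tilde x)]^2\le2[\phi(x)-\phi(y)]^2+2[\phi(\tilde x)-\phi(y)]^2 .
\]
With Eq.~(\ref{form}) this gives
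$\int dm\,\omega\,[\phi(x)-\phi(\tilde x)]^2\le8\sigma_i$. Since $j$ is odd
under $x\to\tilde x$, we have
$\sigma_i=\frac12\int dm\,j\,[\phi(x)-\phi(\tilde x)]$, and the Schwarz
inequality completes the proof. Passing through an intermediate state in this
way is a standard device for Markov chains \cite{DS}. The same estimate shows
that when $\omega$ is bounded below, as it will be, the null vectors of the
collision operator and of its adjoint are even under $x\to\tilde x$. They are
then orthogonal to $j$, so Eq.~(\ref{boltz}) is solvable by the Fredholm
alternative and $\sigma_i$ is unique.

It remains to estimate $\Gamma$ and $\omega$, and we begin with the shape of the
shell. Near a line, take the arc length $s$ and the signed coordinate
$u=\pm|\Delta|$, so that $d\mu=J\,ds\,du$. With $u=E\sin\alpha$ and
$\xi=E\cos\alpha$ one finds $dm=EJ\,ds\,d\alpha$. As $\alpha$ varies, ${\bf e}$
runs uniformly around a great circle, up to $O(E)$. Near a quadratic point,
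$\zeta=\sqrt\Delta$ is a coordinate, with $d\mu=J\,d^2\zeta$ and
$J=J(0)+O(|\zeta|)$. Setting $\zeta=(E\sin\alpha)^{1/2}e^{i\varphi}$ gives
$dm=\frac12EJ\,d\alpha\,d\varphi$ with $0<\alpha<\pi$, and the angles $\varphi$
and $\varphi+\pi/2$ together make up a great circle. Near a linear point,
$d\mu=J\,d^2\Delta$ and $dm=E^2J\,d\Omega_{\bf e}$.

Define a measure $\nu$ on the nodes by $d\nu=2\pi J\,ds$ on the lines and by a
weight $\pi^2J$ at each quadratic point. Up to relative errors $O(\sqrt E)$, the
shell around these nodes has measure $E\,d\nu$, whereas each linear point
carries a measure of order $E^2$. In all three cases the distribution of
${\bf e}$ is a mixture of uniform distributions on great circles. The shell lies
within $O(E)$ of a line or a linear point, and within $O(\sqrt E)$ of a
quadratic point.

The same coordinates give the low-energy form of $G$. Let $F(u)\,du$ and
$H(u)\,du$ be the integrals of $\Phi^\dagger\Phi$ and of
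$\Phi^\dagger\hat\Delta\Phi/|\Delta|$ over $u<|\Delta|<u+du$. For small $u$,
\[
F(u)=A/\pi+O(\sqrt u),\qquad H(u)=O(\sqrt u),\qquad
A=\int d\nu\,\Phi^\dagger\Phi\ge0 .
\]
The leading term of $H$ cancels between the two sides of a line, and vanishes
on integration around a quadratic point. Now
$G=-\pi\int du\,(EF+uH)R_E$, with $R_E=[u^2-(E+i0)^2]^{-1/2}$. For fixed $u_0$
and $0<p<2$,
\[
\int_0^{u_0}R_E\,du=\ln\frac{2u_0}E+\frac{i\pi}2+O(E^2),\qquad
\int_0^{u_0}u^p\,|R_E-1/u|\,du=O(E^p),
\]
the second by rescaling $u$. Taking $p=1/2$ for $F$ and $p=3/2$ for $H$, we
obtain
\begin{equation}
\Lambda-G(E)=M_0+\delta,\qquad
\delta=E\,[(L+i\pi/2)A+B]+O(E^{3/2}),
\label{exp}
\end{equation}
where $M_0=\Lambda-G(0)$ and $B$ are Hermitian. The matrix $B$ comes from $F$
alone. If $Aw=0$, then $w^\dagger Bw=\pi\int d\mu\,|\Phi w|^2/|\Delta|$.

The null space $\mathcal N$ of $M_0$ is finite-dimensional, because $G(0)$ is
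compact. It describes the zero-energy states of the impurity, which are of two
kinds. The {\it bound states} form the subspace $\mathcal Z\subset\mathcal N$ on
which $A$ vanishes, and on which $B$ is therefore positive. The
{\it resonances} form the $B$-orthogonal complement $\mathcal R$ of $\mathcal Z$
in $\mathcal N$, on which $A$ is positive. Choose an $A$-orthonormal basis $r_a$
of $\mathcal R$ and a $B$-orthonormal basis $z_a$ of $\mathcal Z$. Let $\psi(k)$
and $\chi(k)$ be the matrices with columns $\Phi(k)r_a$ and $\Phi(k)z_a$. Then
$\int d\nu\,\psi^\dagger\psi=1$, while $\chi$ vanishes on the lines and at the
quadratic points. By Eq.~(\ref{image}) the image species has $\bar M_0=-M_0^*$,
$\bar A=A^*$ and $\bar B=B^*$, so that $\bar\psi=Y\psi^*$ and
$\bar\chi=Y\chi^*$. With $|X|^2=\Tr\,XX^\dagger$, define
\[
\rho(k)=\sum_s|\psi_s(k)|^2,\qquad\beta(k)=\sum_s|\chi_s(k)|^2 .
\]
For a generic impurity $\mathcal N$ is trivial and $\rho=\beta=0$. A unitary
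point defect, in a gap with $\int d\mu\,\Delta/|\Delta|=0$, has a constant
$\rho>0$.

Our first result is that {\it these two functions determine the conductivity}.
Uniformly on the shell,
\begin{equation}
\omega\asymp\Gamma\asymp\gamma\equiv E+\beta(k)+\frac{\rho(k)}{EL^2},
\qquad\text{and hence}\qquad
\sigma_i(E)\asymp\int dm\,\frac{j^2}{\gamma}.
\label{law}
\end{equation}
The second relation follows from the first and Eq.~(\ref{sand}).

To prove the first, we invert Eq.~(\ref{exp}) by a Schur complement, as in the
threshold analysis of Schr\"odinger operators \cite{JN}. Let $V$ have columns
$r_a,z_a$. Let $D$ be the inverse of the block of $M_0+\delta$ on
$\mathcal N^\perp$, which stays bounded as $E\to0$. Then
\[
(M_0+\delta)^{-1}=D+(1-D\delta)VS^{-1}V^\dagger(1-\delta D),\qquad
S=V^\dagger(\delta-\delta D\delta)V .
\]
Since $\delta D\delta=O(E^2L^2)$, our choice of bases gives, in blocks
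$(\mathcal R,\mathcal Z)$,
\[
\frac SE=\begin{pmatrix}L+O(1)&O(\sqrt E)\\O(\sqrt E)&1+O(\sqrt E)\end{pmatrix},
\qquad
ES^{-1}=\begin{pmatrix}L^{-1}+O(L^{-2})&O(\sqrt E)\\
O(\sqrt E)&1+O(\sqrt E)\end{pmatrix}.
\]
Both $\delta$ and $\delta^\dagger$ are $O(EL)$ on $\mathcal R$, and $O(E)$ on
$\mathcal Z$ because $Az_a=0$. The factors on either side of $S^{-1}$ in $t$ are
therefore $(\psi+O(EL),\,\chi+O(E))$ and its adjoint at $k'$. Multiplying out,
with primes denoting values at $k'$,
\begin{equation}
t=\frac{\psi\psi'^\dagger}{EL}+\frac{\chi\chi'^\dagger}{E}
+O\!\left(1+\frac{|\psi||\psi'|}{EL^2}
+\frac{|\chi||\chi'|+|\psi||\chi'|+|\chi||\psi'|}{\sqrt E}\right).
\label{texp}
\end{equation}
The shell has total measure $O(E)$, and $\int dm\,|\chi'|^2=O(E^2)$. Squaring
Eq.~(\ref{texp}) and integrating over $y$ gives $\Gamma\lesssim\gamma$.

The lower bound on $\omega$ requires that coherence factors do not suppress the
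scattering, and here the image species is needed. For a $2\times2$ matrix $X$,
put $\bar X=YX^*Y^\dagger$ and
\[
h({\bf e},{\bf e}')=\Tr\,[\Pi_xX\Pi_yX^\dagger]
+\Tr\,[\Pi_x\bar X\Pi_y\bar X^\dagger].
\]
By Eq.~(\ref{image}), the second term equals the first with ${\bf e}$ and
${\bf e}'$ both reversed. Linear terms thus cancel, and
$h=\frac12|X|^2+{\bf q}({\bf e})\cdot{\bf e}'$. Since $h\ge0$, we have
$|{\bf q}|\le\frac12|X|^2$. Write the minimum of two numbers as their mean less
half their separation. On a great circle ${\bf e}'$ averages to zero, and
$|{\bf a}\cdot{\bf e}'|$ averages to at most $2|{\bf a}|/\pi$ for any vector
${\bf a}$. Hence, for any ${\bf e}_1$ and ${\bf e}_2$,
\begin{equation}
\big\langle\min\{h({\bf e}_1,{\bf e}'),h({\bf e}_2,{\bf e}')\}
\big\rangle_{\rm circle}\ge\Big(\frac12-\frac1\pi\Big)|X|^2 .
\label{circle}
\end{equation}
If a species and its image have t-matrices within $\epsilon$ of $X$ and
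$\bar X$, their contribution to $W$ is at least
$2\pi n_s(\frac12h-2\epsilon^2)$. We apply this three times.

(i) Let $y$ lie near a point $k_0$ of a line, or near a quadratic point $k_0$.
There $\chi'=O(\sqrt E)$ and $\psi'=\psi(k_0)+O(\sqrt E)$. By
Eq.~(\ref{texp}) we may take $X=\psi(k)\psi(k_0)^\dagger/(EL)$, with
$\epsilon\lesssim1+|\psi|/(EL^2)+|\chi|/\sqrt E$. The normalization of $\psi$
gives $\int d\nu\,|X|^2=|\psi(k)|^2/(EL)^2$. Using Eq.~(\ref{circle}) for each
species in turn, we find positive constants $C_1$ and $C_2$ such that
\[
\omega\ge C_1\,\rho(k)/(EL^2)-C_2\,[E+\beta(k)] .
\]

(ii) For the point defect, $M_0$ is a traceless Hermitian $2\times2$ matrix, so
it is either invertible or zero. If it is invertible, $t$ tends uniformly to
$X=M_0^{-1}$, and Eq.~(\ref{circle}) gives $\omega\gtrsim E$. The Born case is
the same with $X=U\tau_3$. If $M_0=0$, then $\rho$ is bounded below and (i)
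gives the stronger bound $\omega\gtrsim1/(EL^2)$.

(iii) On the shell $\beta=O(E)$, except near a linear point $k_p$ at which some
$\chi(k_p)\ne0$. For $x$ near such a point, restrict $y$ to the neighbourhood of
the same point. We may take $X=\chi(k_p)\chi(k_p)^\dagger/E$, with
$\epsilon\lesssim1/(EL)$. This part of the shell has measure of order $E^2$, so
$\omega\gtrsim1$.

Steps (ii) and (iii) give $\omega\gtrsim E+\beta$. Combined with (i), this gives
$\omega\gtrsim\gamma$ and completes the proof of Eq.~(\ref{law}).

We now turn to the anisotropy, starting with the hybrid-I gap. The function
$\sqrt\rho$ is Lipschitz, so it varies by $O(E)$ across the shell of a line or
of a linear point. This changes $\gamma$ by at most a constant factor, and the
same holds for $\beta$. Both may therefore be evaluated on the node. Define
\begin{equation}
I_b(E)=\int_{\rm lines}\frac{ds}{1+\rho(s)/(EL)^2},\qquad
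I_c(E)=\sum_p\frac{E^2}{E+\beta(k_p)+\rho(k_p)/(EL^2)} .
\label{I}
\end{equation}
Near the lines $v_c=O(E)$. They contribute an amount of order $I_b$ to
$\sigma_b$, and $O(E^2I_b)$ to $\sigma_c$. Near the points $v_b=O(E)$. They
contribute an amount of order $I_c$ to $\sigma_c$, and $O(E^3)$ to $\sigma_b$,
which is negligible because $I_b\gtrsim E^2L^2$. At small $E$, each of $I_b$,
$E^2I_b$ and $I_c$ is non-decreasing, and grows by at most a factor $C\lambda^4$
when $E$ is multiplied by $\lambda>1$. The thermal integral (\ref{kappa}) thus
amounts to setting $E=T$, and
\begin{equation}
\kappa_b/T\asymp I_b(T),\qquad
I_c(T)\lesssim\kappa_c/T\lesssim I_c(T)+T^2I_b(T).
\label{kk}
\end{equation}
For the polar gap $I_c=0$, and the ratio is $O(T^2)$ for all impurities.

Only a few behaviours are open to $I_b$ and $I_c$. From here on $L$ stands for
$\ln(1/T)$ in functions of $T$. If $\rho>0$ all along the lines, then
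$I_b\asymp T^2L^2$. If $\rho$ vanishes at some $s_0$, then
$\rho\lesssim(s-s_0)^2$ and $I_b\gtrsim TL$. Likewise, $I_c\asymp T$ if $\rho$
and $\beta$ both vanish at some point node. Failing that, $I_c\asymp T^2$ if
$\rho$ vanishes at some point node, and $I_c\asymp T^3L^2$ if it vanishes at
none. Inserting these in Eq.~(\ref{kk}) gives the four hybrid-I rows of
Table~\ref{tab}, which exhaust the possibilities and prove Eq.~(\ref{zi}).
{\it The ratio diverges if the resonances are non-zero all along the lines while
every zero-energy state vanishes at one of the point nodes. In all other cases
it tends to zero.} Moreover, it is $O(T)$ unless there is a resonance and
$\rho$ vanishes at a point node.

The hybrid-II gap behaves differently, because a quadratic point carries a shell
of the same order as a line. Without resonances, $\gamma\asymp E$ and
Eq.~(\ref{law}) gives $\sigma_b\asymp\sigma_c\asymp1$. If $\rho>0$ on all the
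nodes, $\gamma\asymp1/(EL^2)$ and $\sigma_b\asymp\sigma_c\asymp E^2L^2$. In both
cases the ratio stays between two positive constants.

Every row of the table is realized on a spherical Fermi surface. Take a unit
vector $k$, with $k_\pm=k_x\pm ik_y$, and let $\Delta=k_zk_+$ for E$_{1g}$ and
$\Delta=k_zk_+^2$ for E$_{2u}$. Let the point defect be a Born scatterer of
density $n_0$. This also ensures that the integral (\ref{kappa}) converges.
Indeed, its contribution to $W$ is $w(1+e_3e_3'-e_1e_1'-e_2e_2')$ with
$w=\pi n_0U^2$, and $\int dm\,{\bf e}=0$ at every energy. With $m=\int dm$,
Eq.~(\ref{form}) gives
$\sigma_i\ge w[m\int\phi^2-(\int\phi)^2-(\int e_3\phi)^2]$. The functions $1$,
$e_3$ and $j$ are mutually orthogonal, so Bessel's inequality gives
$\sigma_i\ge wm\sigma_i^2/\int j^2$, that is, $\sigma_i\le v_F^2/w$.

To this background we add unitary species ($\Lambda=0$), whose form factors
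$f_a(k)$ act on electrons and holes alike. The only non-zero elements of $M_0$
then couple an electron in channel $a$ to a hole in channel $a'$, with amplitude
$\pi\int d\mu\,f_a^*f_{a'}\Delta/|\Delta|$. The choice $f=1$ gives $\rho>0$
everywhere, which is the case considered in Refs.~\cite{LET,FH}.

Consider next a spherical impurity with a phase shift $\pi/2$ in one odd partial
wave $l$, so that the $f_a$ are the harmonics $Y_{lm}$. In the E$_{1g}$ state,
$M_0$ couples the electron $m$ only to the hole $m-1$. The electron $m=-l$ and
the hole $m=l$ have no partner. They are zero-energy states, of amplitude
$\sin^l\theta$, so $\rho>0$ on the equator. Only $Y_{l0}$ is non-zero at the
poles, and its two couplings are proportional to
\[
\int_0^1\sqrt{1-u^2}\,P_l(u)P_l'(u)\,du
=\frac12\int_0^1\frac{u\,P_l(u)^2}{\sqrt{1-u^2}}\,du>0,
\]
where we used $P_l(0)=0$. No zero-energy state contains $Y_{l0}$, and so
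$\rho=\beta=0$ at the poles. Hence {\it unitary p-wave or f-wave scattering
makes $\kappa_c/\kappa_b$ diverge in the E$_{1g}$ state}. The resonance scatters
the quasiparticles of the line node strongly and misses those of the point
nodes. Since the impurity is spherical, the anisotropy of the normal state gives
no warning of this. In the E$_{2u}$ state the same impurity has $M_0=0$ by
parity, $\rho>0$ on all nodes, and a finite ratio.

For $l=1$ the coefficient of the divergence can be found exactly. Reversing $k'$
at fixed $\xi'$ leaves $W$ and $\Gamma$ unchanged and reverses $j$, so
$\phi=j/\Gamma$ solves Eq.~(\ref{boltz}). Let $N_F=\int d\mu$,
$\Gamma_u=n/(\pi N_F)$ for a density $n$ of p-wave impurities, and
$\Gamma_B=\pi n_0U^2N_F$. To leading order the shell has measure
$m=\pi N_FE$. With $f_0=\sqrt3\,k_z$ and $f_\pm=\sqrt{3/2}\,k_\pm$, both
couplings in $M_0$ equal $\pi N_F/\sqrt2$. It follows that $t$ is a unitary
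matrix times $3/(\pi N_F)$ between a pole and the equator. Between two points of
the equator, Eq.~(\ref{texp}) makes it a unitary matrix times $1/(\pi N_FEL)$.
A unitary matrix times $t_0$ gives the rate $\pi n\,t_0^2\,m$, so
\[
\Gamma_{\rm pole}\simeq\pi(9\Gamma_u+\Gamma_B)E,\qquad
\Gamma_{\rm line}\simeq\pi\Gamma_u/(EL^2).
\]
The weights $\int dm\,j^2$ are $\frac23N_Fv_F^2E^2$ along c and
$\frac\pi4N_Fv_F^2E$ along b. The third and fourth moments of
$1/[4\cosh^2(u/2)]$ on $u>0$ are $9\zeta(3)/2$ and $7\pi^4/30$. Restoring
$\Delta_0$,
\begin{equation}
\frac{\kappa_c}{\kappa_b}\simeq\frac{360\,\zeta(3)}{7\pi^5}\,
\frac{\Gamma_u}{9\Gamma_u+\Gamma_B}\,
\frac{\Delta_0}{T\ln^2(\Delta_0/T)} .
\end{equation}

The other behaviours arise from single real form factors for which $f^2$ is even
in $k_z$, so that $M_0=0$. In the E$_{1g}$ state, $f=k_z$ gives bound states
which are non-zero at the poles. Adding this species to the spherical one
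realizes the ratio $1/L^2$. The f orbital $f={\rm Re}\,k_+^3$, taken alone,
gives $\rho\propto\sin^6\theta\cos^23\varphi$ and $\beta=0$. Then $I_b\asymp TL$
and $I_c\asymp T$, so the ratio is of order $1/L$ and the first bound in
Eq.~(\ref{zi}) cannot be improved. In the E$_{2u}$ state, $f=k_z$ is a resonance
with $\rho\propto k_z^2$. Equation~(\ref{law}) gives $\sigma_b\asymp1$ and
$\sigma_c\asymp E^2L^2$, and the ratio vanishes although the point nodes are
quadratic.

We conclude that, when the impurities are unknown, a finite non-zero limit is
the outcome which singles out hybrid-II among the three gaps. The inference of
Ref.~\cite{LET} survives in this form, without its assumptions about the Fermi
surface and the range of the scatterers. The table also bears on the roughly
cubic laws reported along both axes between 30 and 80 mK \cite{Sud}. A hybrid-I
gap gives two cubic laws, up to logarithms, only in its second row. This needs
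an exact zero-energy bound state, and is incompatible with unitary point
defects. The law $\kappa_c\propto T^3$ quoted for the latter case in
Ref.~\cite{BS} is what one obtains by computing the lifetime from the point node
alone. With the line node included, Eq.~(29) of that paper agrees with our first
row.

Of course, these are asymptotic laws, and a real crystal can display them only
above its impurity band. Over so narrow a window a factor $1/L$ cannot be told
from a constant, and we do not claim that the existing data exclude E$_{1g}$.
The calculation does not cover spin-flip scattering or Fermi sheets which touch.
Nor does Eq.~(\ref{zi}) apply to line nodes on which $v_c\ne0$, such as those of
the E$_{1u}$ state proposed in Ref.~\cite{Mach}.

In summary, the low-temperature heat conductivity of a nodal superconductor with
dilute spin-independent impurities is governed by where their zero-energy
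resonances and bound states vanish on the nodes. For a basal line node with
linear point nodes along the c-axis, the anisotropy ratio can only tend to zero
or to infinity. Both limits occur, and the approach to zero can be as slow as
$1/|\ln T|$. Quadratic point nodes give a finite ratio whenever resonances are
absent or are non-zero on all the nodes.

\begin{table}[h]
\caption{Low-temperature laws in the dilute limit, up to constant factors, with
$L=\ln(1/T)$. The functions $\rho$ and $\beta$ are the intensities of the
zero-energy resonances and bound states of the impurities. The polar and
hybrid-I rows cover all cases. The first hybrid-I row and the two hybrid-II rows
contain the known results for point defects. Generic non-resonant impurities
fall in the last hybrid-I row, with a ratio of order $T$.}
\label{tab}
\begin{center}
\begin{tabular}{lllccc}
\hline\hline
Gap & On the lines & At the point nodes & $\kappa_b$ & $\kappa_c$ &
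$\kappa_c/\kappa_b$\\
\hline
Polar & any & none & $TI_b$ & $\lesssim T^3I_b$ & $\lesssim T^2$\\
Hybrid I & $\rho>0$ & $\rho>0$ at all & $T^3L^2$ & $T^4L^2$ & $T$\\
Hybrid I & $\rho>0$ & $\rho=0$ at some, $\rho+\beta>0$ at all & $T^3L^2$ &
$T^3$ & $1/L^2$\\
Hybrid I & $\rho>0$ & $\rho=\beta=0$ at some & $T^3L^2$ & $T^2$ & $1/(TL^2)$\\
Hybrid I & $\rho$ has a zero & any & $\gtrsim T^2L$ & $\lesssim T^2$ &
$\lesssim1/L$\\
Hybrid II & $\rho\equiv0$ & $\rho=0$ at all & $T$ & $T$ & $1$\\
Hybrid II & $\rho>0$ & $\rho>0$ at all & $T^3L^2$ & $T^3L^2$ & $1$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
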